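\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\G{{\cal G}}
\def\nil{\mathrm{Nil}}
\def\sol{\mathrm{Sol}}
\def\SL{\widetilde{SL}_2}
\def\dbar{\bar{\partial}}

\begin{document}

\title{Surfaces in three-dimensional Lie groups\\ and binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we give a short proof of the Weierstrass representation of
surfaces in the groups $\nil$, $\SL$, and $\sol$, which is due to Berdinsky and
Taimanov \cite[Theorems 1--3]{BT}. By their result, the generating spinor
$\psi=(\psi_1,\psi_2)$ of a surface solves a Dirac equation
\begin{equation}
\label{dirac}
\dbar\psi_1=V\psi_2,\qquad \partial\psi_2=-U\psi_1,
\end{equation}
in which $U$ and $V$ are explicit functions of $\psi$ and of the mean curvature
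$H$. Conversely, every solution generates a surface. The result also gives the
Weingarten equations, the Hopf differential $A\,dz^2$, and the Gauss--Codazzi
equations. We prove all these assertions.

The proof is the cancellation of a common factor. We write vectors as quadratic
forms in two variables $s,t$. The tangent vector $f^{-1}f_z$ of a surface $f$ with
the metric $e^{2\alpha}dz\,d\bar z$ is then the square of the linear form
$\chi=\psi_1s+\bar\psi_2t$. The normal vector is divisible by $\chi$ as well: it
equals $2e^{-\alpha}\chi\eta$, where $\eta=\psi_2s-\bar\psi_1t$. The covariant
derivative obeys the Leibniz rule. Hence the two Gauss formulas of classical
surface theory can be divided by $2\chi$, and the quotients are
$$
\nabla_{\bar z}\chi=\tfrac12He^{\alpha}\eta,\qquad
\nabla_z\chi=\alpha_z\chi+Ae^{-\alpha}\eta .
$$
These are the Dirac and Weingarten equations, for every left invariant metric on
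every three-dimensional group. The converse follows by multiplying the first
equation by $2\chi$ and taking the imaginary part.

The earlier proofs known to us are of two kinds. Those of the first kind work in
components. In \cite{BT} the spinor is substituted into a system of six scalar
equations, one system for each group. The Dirac equation is obtained where
$\psi_1\psi_2\neq0$ and, for $\nil$ and $\SL$, is extended by a density argument.
The other derivatives of $\psi$ are found from a further linear system (see also
\cite{T1} and, for $\nil$, \cite{DIK}). Romon and Roth \cite[\S 2.1]{RR} shorten
the computation for $\nil$ by expanding only the Maurer--Cartan equation. This
gives \eqref{dirac} and $\mathrm{Im}\,U$ where $\psi_1\psi_2\ne0$, but
$\mathrm{Re}\,U$ and the Weingarten equations need more work. In our proof there
is no system to solve and no exceptional set.

Proofs of the second kind follow Friedrich \cite{Friedrich} and restrict a spinor
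field of the ambient space to the surface. This was done by Roth \cite{Roth} for
$\nil$ and $\SL$, and by Bayard, Roth, and Zavala Jim\'enez \cite{BRZ} for all Lie
groups. Such proofs use Clifford algebras, spin structures, and the spinorial Gauss
formula. A separate translation, carried out for $\nil$ in \cite{RR}, is then
needed to reach the equations for $\psi_1$ and $\psi_2$. Our two equations are a
coordinate form of the spinorial Gauss formula. Here they are derived directly in
terms of $\psi$, without any of this apparatus.

The algebra that we use is classical. Null vectors as squares of spinors go back to
Cartan \cite{Cartan} and were applied to surfaces in $\R^3$ by Sullivan and by
Kusner and Schmitt \cite{KS}. The Leibniz rule for products of spinors is standard
in the two-spinor calculus \cite{PR}. The Jacobian of binary forms belongs to
invariant theory, and the use of the cross product for three-dimensional groups to
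Milnor \cite{Milnor}. Our contribution is the reduction of the theorem to the
cancellation above. Besides the basic properties of the Levi-Civita connection, we
quote only the Maurer--Cartan theorem, which is stated in \S\ref{ssec-metrics}.

\section{Preliminary facts}

\subsection{Left invariant metrics}
\label{ssec-metrics}

All maps are assumed to be smooth. Let $G$ be a three-dimensional Lie group with a
left invariant metric, and let $e_1,e_2,e_3$ be a positive orthonormal basis of its
Lie algebra $\G$. We write $X_k=\langle X,e_k\rangle$. Linear and bilinear
operations on $\G$ are extended to $\G\otimes\C$ by complex linearity.

For $X\in\G$ the operator $\nabla_X$ is skew-symmetric on $\G$. Therefore
$\nabla_XY=\Gamma X\times Y$ for some linear map $\Gamma:\G\to\G$. This map is
uniquely determined by the absence of torsion:
\begin{equation}
\label{torsion}
[X,Y]=\Gamma X\times Y-\Gamma Y\times X .
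\end{equation}
Define a linear map $K$ by $K(X\times Y)=\Gamma[X,Y]-\Gamma X\times\Gamma Y$. By the
Jacobi identity for the cross product, the curvature tensor is
\begin{equation}
\label{curv}
R(X,Y)W=[\nabla_X,\nabla_Y]W-\nabla_{[X,Y]}W=-K(X\times Y)\times W .
\end{equation}
In particular, a plane with the unit normal $N$ has the sectional curvature
$\widehat K=\langle KN,N\rangle$.

The Maurer--Cartan theorem \cite[Chapter 3]{Sharpe} reads as follows. {\sl If a
$\G$-valued $1$-form $\omega$ on a simply connected manifold $M$ satisfies
$d\omega+\frac12[\omega\wedge\omega]=0$, then $\omega=f^{-1}df$ for a map
$f:M\to G$, which is unique up to a left translation.}

\subsection{Thurston's geometries on $\nil$, $\SL$, and $\sol$}

We use the same orthonormal bases as in \cite{BT}. Their commutators are listed in
the table below. The column for $\Gamma$ is checked by substitution into
\eqref{torsion}. The definition of $K$ then gives
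\begin{equation}
\label{K}
KX=kX+\delta X_3e_3
\end{equation}
with the constants from the last two columns:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|c|cc}
 & [e_2,e_3] & [e_3,e_1] & [e_1,e_2] & \Gamma X & k & \delta\\ \hline
\nil & 0 & 0 & e_3 & \frac12X-X_3e_3 & \frac14 & -1\\
\SL & \frac12e_1 & \frac12e_2 & -2e_3 & -X+\frac52X_3e_3 & 1 & -5\\
\sol & -e_2 & -e_1 & 0 & X_2e_1+X_1e_2 & -1 & 2
\end{array}
$$

\subsection{The derivational equations}

Here we recall classical surface theory, which does not involve spinors. Let
$f:M\to G$ be an immersion with a conformal parameter $z=x+iy$ and the induced
metric $e^{2\alpha}dz\,d\bar z$. Vector fields along $f$ are moved to $\G$ by left
translations. Put $\Psi=f^{-1}f_z=\sum Z_ke_k$, and let $N$ be the unit normal
directed along $f_x\times f_y$. Since $f_z=\frac12(f_x-if_y)$, we have
\begin{equation}
\label{frame}
\langle\Psi,\Psi\rangle=0,\quad
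\langle\Psi,\bar\Psi\rangle=\tfrac12e^{2\alpha},\quad
\Psi\times\bar\Psi=\tfrac i2e^{2\alpha}N,\quad
\Psi\times N=-i\Psi .
\end{equation}
The covariant derivatives along $f$ are
\begin{equation}
\label{nabla}
\nabla_zP=\partial P+\Gamma\Psi\times P,\qquad
\nabla_{\bar z}P=\dbar P+\Gamma\bar\Psi\times P .
\end{equation}
By definition, $H=2e^{-2\alpha}\langle\nabla_{\bar z}\Psi,N\rangle$ and
$A=\langle\nabla_z\Psi,N\rangle$. Differentiating the inner products of
$\Psi,\bar\Psi,N$ and using $\nabla_{\bar z}\Psi=\nabla_z\bar\Psi$, we get the Gauss
formulas
\begin{equation}
\label{deriv}
\nabla_{\bar z}\Psi=\tfrac12He^{2\alpha}N,\qquad
\nabla_z\Psi=2\alpha_z\Psi+AN,
\end{equation}
together with $\nabla_zN=-H\Psi-2Ae^{-2\alpha}\bar\Psi$. Consequently,
$$
[\nabla_{\bar z},\nabla_z]\Psi=
2\left(\alpha_{z\bar z}-e^{-2\alpha}|A|^2+\tfrac14e^{2\alpha}H^2\right)\Psi
+\left(A_{\bar z}-\tfrac12H_ze^{2\alpha}\right)N .
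$$
By \eqref{curv}, the left side is
$R(\bar\Psi,\Psi)\Psi=\frac i2e^{2\alpha}KN\times\Psi$. By \eqref{frame}, its inner
products with $\bar\Psi$ and $N$ are $-\frac14e^{4\alpha}\langle KN,N\rangle$ and
$\frac12e^{2\alpha}\langle KN,\Psi\rangle$. For our three groups we substitute
\eqref{K} and use $N_3^2+4e^{-2\alpha}|Z_3|^2=|e_3|^2=1$. This gives the
Gauss--Codazzi equations
\begin{align}
\label{gauss}
\alpha_{z\bar z}-e^{-2\alpha}|A|^2+\tfrac14e^{2\alpha}H^2
&=-\tfrac14(k+\delta)e^{2\alpha}+\delta|Z_3|^2,\\
\label{codazzi}
A_{\bar z}-\tfrac12H_ze^{2\alpha}&=\tfrac12\delta e^{2\alpha}N_3Z_3 .
\end{align}

\subsection{Vectors as binary forms}

Identify $\G\otimes\C$ with the space of quadratic forms in $s,t$ by setting
$$
e_1=-i(s^2+t^2),\qquad e_2=t^2-s^2,\qquad e_3=2st .
$$
The form $X=as^2+2bst+ct^2$ has the coordinates
$\left(\frac i2(c+a),\frac12(c-a),b\right)$. Hence
\begin{equation}
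\label{disc}
\langle X,X\rangle=b^2-ac,\qquad
\bar X=\sum\bar X_ke_k=-\bar cs^2+2\bar bst-\bar at^2 .
\end{equation}
The cross product becomes a Jacobian, as one sees on the three pairs of basis
vectors:
\begin{equation}
\label{jac}
P\times Q=\tfrac i4\,(P_sQ_t-P_tQ_s).
\end{equation}
We take \eqref{jac} as the definition of $P\times Q$ for arbitrary polynomials
$P,Q\in\C[s,t]$. It obeys the Leibniz rule in each argument.

To a pair $\psi=(\psi_1,\psi_2)\in\C^2$ we assign
$$
\chi=\psi_1s+\bar\psi_2t,\qquad \eta=\psi_2s-\bar\psi_1t,\qquad
|\psi|^2=|\psi_1|^2+|\psi_2|^2 .
$$
The vector $\Psi=\chi^2$ has the coordinates
\begin{equation}
\label{spinor}
Z_1=\tfrac i2(\bar\psi_2^2+\psi_1^2),\qquad
Z_2=\tfrac12(\bar\psi_2^2-\psi_1^2),\qquad Z_3=\psi_1\bar\psi_2 .
\end{equation}
By \eqref{disc}, we have $\bar\Psi=-\eta^2$, and the vector
$$
\chi\eta=\psi_1\psi_2s^2+(|\psi_2|^2-|\psi_1|^2)st-\bar\psi_1\bar\psi_2t^2
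$$
is real. From \eqref{spinor} and $\chi\times\eta=-\frac i4|\psi|^2$ we get
\begin{equation}
\label{products}
\langle\Psi,\bar\Psi\rangle=\tfrac12|\psi|^4,\qquad
\Psi\times\bar\Psi=-4\chi\eta\,(\chi\times\eta)=i|\psi|^2\chi\eta .
\end{equation}

\section{The Weierstrass representation}

\subsection{From a surface to $\psi$ and back}

Let $f:M\to G$ be a conformal immersion and write $\Psi=as^2+2bst+ct^2$. This form
is nonzero, and $b^2=ac$ by \eqref{frame} and \eqref{disc}. Hence locally
$\Psi=\chi^2$, where $\chi$ is smooth, nonzero, and unique up to sign: take
$\chi=(as+bt)/\sqrt a$ or $\chi=(bs+ct)/\sqrt c$. By \eqref{spinor}, the
corresponding $\psi$ is the {\it generating spinor} of $f$ in the sense of
\cite{BT}. A comparison of \eqref{products} with \eqref{frame} shows that
\begin{equation}
\label{normal}
e^\alpha=|\psi|^2,\qquad N=2e^{-\alpha}\chi\eta,\qquad
e^\alpha N_3=|\psi_2|^2-|\psi_1|^2 .
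\end{equation}

By \eqref{jac}, the operators \eqref{nabla} act on all polynomials in $s,t$ whose
coefficients are functions of $z,\bar z$, and they obey the Leibniz rule. So the
Gauss formulas \eqref{deriv} say that
$$
2\chi\,\nabla_{\bar z}\chi=He^\alpha\chi\eta,\qquad
2\chi\,\nabla_z\chi=2\alpha_z\chi^2+2Ae^{-\alpha}\chi\eta .
$$
The ring $\C[s,t]$ has no zero divisors, so we may cancel $2\chi$ at every point:
\begin{align}
\label{D}
\dbar\chi+\Gamma\bar\Psi\times\chi&=\tfrac12H|\psi|^2\eta,\\
\label{W}
\partial\chi+\Gamma\Psi\times\chi&=\alpha_z\chi+Ae^{-\alpha}\eta .
\end{align}
At $(s,t)=(\bar\psi_2,-\psi_1)$ we have $\chi=0$ and $\eta=e^\alpha$. Evaluating
\eqref{W} there, we find
\begin{equation}
\label{hopf}
A=\bar\psi_2\partial\psi_1-\psi_1\partial\bar\psi_2
+(\Gamma\Psi\times\chi)\big|_{(s,t)=(\bar\psi_2,-\psi_1)} .
\end{equation}

Conversely, let $\psi$ solve \eqref{D}, where $\Psi=\chi^2$ and $H$ is any real
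function. Multiplication by $2\chi$ gives
\begin{equation}
\label{back}
\dbar\Psi+\Gamma\bar\Psi\times\Psi=H|\psi|^2\chi\eta .
\end{equation}
The right side is real. Subtracting the conjugate equation and using
\eqref{torsion}, we obtain
$$
\dbar\Psi-\partial\bar\Psi+[\bar\Psi,\Psi]=0 .
$$
This is the Maurer--Cartan equation for the real form
$\omega=\Psi\,dz+\bar\Psi\,d\bar z$. Hence $\omega=f^{-1}df$ if $M$ is simply
connected. By \eqref{disc} and \eqref{products}, the map $f$ induces the metric
$|\psi|^4dz\,d\bar z$. Where $\psi\ne0$, the right side of \eqref{back} is
$\frac12He^{2\alpha}N$ by \eqref{normal}, so $H$ is the mean curvature of $f$. We
have proved

\begin{theorem}
\label{general}
Let $G$ be any three-dimensional Lie group with a left invariant metric, and let
$M$ be a Riemann surface.

The generating spinor of a conformal immersion $M\to G$ satisfies \eqref{D},
\eqref{W}, and \eqref{hopf} at every point.

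Conversely, let $\psi$ be given in the charts of $M$ so that $\chi^2dz$ is a
$1$-form on $M$, and let it solve \eqref{D} with a real function $H$. If $M$ is
simply connected, then $\chi^2=f^{-1}f_z$ for a map $f:M\to G$, unique up to a left
translation. Where $\psi\ne0$, this map is a conformal immersion with the metric
$|\psi|^4dz\,d\bar z$ and the mean curvature $H$.
\end{theorem}

{\sc Remark 1.} For an arbitrary $M$ the map $f$ is defined on the universal
covering. This is what it means, here and in \cite{BT}, that $\psi$ {\it generates a
surface}. The covering cannot be avoided: for $G=\nil$ and $H=0$ the spinor
$\psi=(1,1)$ is a solution on a torus, and it generates a plane.

\medskip

It remains to read off the coefficients of $s$ and $t$ in \eqref{D} and \eqref{W}.

\subsection{The groups $\nil$ and $\SL$}

Here $\Gamma X=\tau X+\nu X_3e_3$ and $\delta=2\tau\nu$, where
$(\tau,\nu)=(\frac12,-1)$ for $\nil$ and $(\tau,\nu)=(-1,\frac52)$ for $\SL$. By
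\eqref{jac},
$$
\Psi\times\chi=0,\qquad
\bar\Psi\times\chi=-\tfrac i2e^\alpha\eta,\qquad
e_3\times\chi=-\tfrac i2(\psi_1s-\bar\psi_2t),
$$
where $e^\alpha$ stands for $|\psi|^2$. Thus \eqref{D} and \eqref{W} are
\begin{align*}
\dbar\chi&=\tfrac12(H+i\tau)e^\alpha\eta
+\tfrac{i\nu}2\,\bar\psi_1\psi_2\,(\psi_1s-\bar\psi_2t),\\
\partial\chi&=\alpha_z\chi+Ae^{-\alpha}\eta
+\tfrac{i\nu}2\,\psi_1\bar\psi_2\,(\psi_1s-\bar\psi_2t).
\end{align*}
Take the coefficients of $s$ and the conjugates of the coefficients of $t$. The
first equation becomes the Dirac equation \eqref{dirac} with
\begin{equation}
\label{pot}
U=\tfrac12(H-i\tau)e^\alpha-\tfrac{i\nu}2|\psi_2|^2,\qquad
V=\tfrac12(H+i\tau)e^\alpha+\tfrac{i\nu}2|\psi_1|^2 .
\end{equation}
The second becomes
\begin{equation}
\label{wein}
\begin{split}
\partial\psi_1&=\alpha_z\psi_1+Ae^{-\alpha}\psi_2+\tfrac{i\nu}2\psi_1^2\bar\psi_2,\\
\dbar\psi_2&=-\bar Ae^{-\alpha}\psi_1+\alpha_{\bar z}\psi_2
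+\tfrac{i\nu}2\bar\psi_1\psi_2^2,
\end{split}
\end{equation}
and \eqref{hopf} is
\begin{equation}
\label{hopf2}
A=\bar\psi_2\partial\psi_1-\psi_1\partial\bar\psi_2-i\nu\psi_1^2\bar\psi_2^2 .
\end{equation}
The $e_3$-component of the first formula in \eqref{deriv} is
\begin{equation}
\label{Z3}
\dbar Z_3=\tfrac12(H+i\tau)e^{2\alpha}N_3 .
\end{equation}
So the right side of \eqref{codazzi} equals $-\lambda\,\dbar(Z_3^2)$ with
$\lambda=-\tau\nu/(H+i\tau)$, and \eqref{codazzi} can be written as
\begin{equation}
\label{codazzi2}
\dbar\left(A+\lambda Z_3^2\right)=\tfrac12H_ze^{2\alpha}+(\dbar\lambda)Z_3^2 .
\end{equation}
In view of Theorem \ref{general}, we have obtained Theorems 1 and 2 of \cite{BT}:

\begin{theorem}
Let $G=\nil$ or $\SL$. The generating spinor of a surface in $G$ solves the Dirac
equation \eqref{dirac} with the potentials \eqref{pot}. Every solution of this
equation with real $H$ generates a surface in $G$.

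The remaining Weingarten equations are \eqref{wein}, the Hopf differential is
\eqref{hopf2}, and the Gauss--Codazzi equations are \eqref{gauss} and
\eqref{codazzi2}. Explicitly,
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 & \nil & \SL\\ \hline
U-\frac12He^\alpha & \frac i4(|\psi_2|^2-|\psi_1|^2)
 & i\left(\frac12|\psi_1|^2-\frac34|\psi_2|^2\right)\\
V-\frac12He^\alpha & \frac i4(|\psi_2|^2-|\psi_1|^2)
 & i\left(\frac34|\psi_1|^2-\frac12|\psi_2|^2\right)\\
\nu & -1 & \frac52\\
\lambda & \frac1{2H+i} & \frac5{2(H-i)}\\
\text{right side of \eqref{gauss}} & \frac3{16}e^{2\alpha}-|Z_3|^2
 & e^{2\alpha}-5|Z_3|^2
\end{array}
$$
\end{theorem}

Setting $H=0$ gives the equations of minimal surfaces. For constant $H$ the right
side of \eqref{codazzi2} vanishes, whence

\begin{corollary}[Abresch; see \cite{AR,BT}]
If a surface in $\nil$ or $\SL$ has constant mean curvature, then
$(A+\lambda Z_3^2)\,dz^2$ is holomorphic.
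\end{corollary}

\begin{corollary}[\cite{BT}]
Let $M$ be a closed oriented surface with the area form $d\mu$. Its energy
$\int_MUV\,dx\wedge dy$ in $\nil$ and in $\SL$ equals, respectively,
$$
\frac14\int_M\Big(H^2+\frac14\widehat K-\frac1{16}\Big)d\mu
\qquad\text{and}\qquad
\frac14\int_M\Big(H^2+\frac5{16}\widehat K-\frac14\Big)d\mu .
$$
\end{corollary}

{\sc Proof.} By \eqref{normal} and \eqref{pot},
$$
4e^{-2\alpha}UV=\left(H-\tfrac{i\nu}2N_3\right)^2+\left(\tau+\tfrac\nu2\right)^2 .
$$
The imaginary part is $-\nu HN_3$. By \eqref{Z3} and the Stokes formula for
$Z_3\,dz$, we have $\int_MHN_3\,d\mu=0$. In the real part we substitute
$N_3^2=(\widehat K-k)/\delta$, which follows from \eqref{K}. This proves the
corollary.

\subsection{The group $\sol$}

For $X=as^2+2bst+ct^2$ we now have $\Gamma X=i(at^2-cs^2)$ and, by \eqref{jac},
$$
\Gamma X\times\chi=\tfrac12\,(c\,\bar\psi_2s+a\,\psi_1t).
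$$
Here $(a,c)=(\psi_1^2,\bar\psi_2^2)$ for $X=\Psi$ and
$(a,c)=(-\psi_2^2,-\bar\psi_1^2)$ for $X=\bar\Psi$. Therefore \eqref{D} is the
system
\begin{equation}
\label{sol-dirac}
\dbar\psi_1=\tfrac12He^\alpha\psi_2+\tfrac12\bar\psi_1^2\bar\psi_2,\qquad
\partial\psi_2=-\tfrac12He^\alpha\psi_1+\tfrac12\bar\psi_1\bar\psi_2^2,
\end{equation}
while \eqref{W} and \eqref{hopf} are
\begin{equation}
\label{sol-wein}
\begin{split}
\partial\psi_1&=\alpha_z\psi_1+Ae^{-\alpha}\psi_2-\tfrac12\bar\psi_2^3,\\
\dbar\psi_2&=-\bar Ae^{-\alpha}\psi_1+\alpha_{\bar z}\psi_2-\tfrac12\bar\psi_1^3,
\end{split}
\end{equation}
\begin{equation}
\label{sol-hopf}
A=\bar\psi_2\partial\psi_1-\psi_1\partial\bar\psi_2
+\tfrac12(\bar\psi_2^4-\psi_1^4).
\end{equation}
By \eqref{normal}, the equations \eqref{gauss} and \eqref{codazzi} with $k=-1$ and
$\delta=2$ are
\begin{equation}
\label{sol-codazzi}
\begin{split}
\alpha_{z\bar z}-e^{-2\alpha}|A|^2+\tfrac14e^{2\alpha}H^2
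&=\tfrac14\left(6|\psi_1|^2|\psi_2|^2-|\psi_1|^4-|\psi_2|^4\right),\\
A_{\bar z}-\tfrac12H_ze^{2\alpha}&=(|\psi_2|^4-|\psi_1|^4)\,\psi_1\bar\psi_2 .
\end{split}
\end{equation}

On the set $C=\{Z_3\ne0\}$ the system \eqref{sol-dirac} is the Dirac equation
\eqref{dirac} with
\begin{equation}
\label{sol-pot}
U=\frac12He^\alpha-\frac12\bar\psi_2^2\,\frac{\bar\psi_1}{\psi_1},\qquad
V=\frac12He^\alpha+\frac12\bar\psi_1^2\,\frac{\bar\psi_2}{\psi_2}.
\end{equation}
Let $B_0$ be the interior of the set $\{Z_3=0\}$ on an immersed surface. Near a
point of $B_0$ one component of $\psi$ is nonzero, so the other vanishes
identically. The equation in \eqref{sol-dirac} for the vanishing component gives
$H=0$, and then both right sides in \eqref{sol-dirac} are zero. In view of Theorem
\ref{general}, we have obtained Theorem 3 of \cite{BT}:

\begin{theorem}
The generating spinor of a surface in $\sol$ solves \eqref{sol-dirac} everywhere.
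In particular, it solves the Dirac equation \eqref{dirac} with the potentials
\eqref{sol-pot} on $C$, and with $U=V=0$ on $B_0$.

Every solution of \eqref{sol-dirac} with real $H$ generates a surface in $\sol$.
Hence so does every solution of \eqref{dirac} with the potentials \eqref{sol-pot}.

On the whole surface the remaining Weingarten equations are \eqref{sol-wein}, the
Hopf differential is \eqref{sol-hopf}, and the Gauss--Codazzi equations are
\eqref{sol-codazzi}.
\end{theorem}

\begin{corollary}
A nowhere vanishing $\psi$ generates a minimal surface in $\sol$ if and only if
$\dbar\psi_1=\frac12\bar\psi_1^2\bar\psi_2$ and
$\partial\psi_2=\frac12\bar\psi_1\bar\psi_2^2$.
\end{corollary}

{\sc Remark 2.} In \cite{BT} the second term of $U$ in \eqref{sol-pot} has the
opposite sign. This was corrected by Taimanov \cite[Theorem 1]{T2}, and
\eqref{sol-pot} agrees with the correction. The minimal surface generated by
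$\psi_1=\psi_2=(-2x)^{-1/2}$, $x<0$, shows that the original sign cannot be kept.

\medskip

{\sc Remark 3.} In \cite{BT} the Dirac and Weingarten equations for $\sol$ are
stated only on $B_0\cup C$. The equations \eqref{sol-dirac} and \eqref{sol-wein}
hold at all points, because we divided by the form $\chi$, which never vanishes,
rather than by its coefficients. So we need no information about the complement of
$B_0\cup C$.

\end{document}
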